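# Converse extensionality at all finite types, with extensional witnesses in Gödel's T

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Passmann showed that apartness assemblies over a typed combinatory algebra satisfy the converse extensionality principle $\mathsf{CE}_0$, and satisfy $\mathsf{CE}_1$ if the algebra has a modulus of continuity. We prove that they satisfy converse extensionality at every finite type whenever the algebra has no search operator in the sense of Feferman's $\mu$. This includes the term model of Gödel's $\mathsf T$, and the witnesses are extensional. The hypothesis cannot be dropped: for every $n$ there is an algebra whose apartness assemblies satisfy $\mathsf{CE}_m$ exactly when $m\le n$.

## 1. Introduction

Finite types are generated from $0$ by $\times$ and $\to$, and $n+1$ abbreviates $n\to0$. We write $[\varphi]$ for $1$ if $\varphi$ holds and $0$ otherwise. For a finite type $\sigma$, put
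$$W_\sigma(X):\equiv\ \forall\Phi^{(\sigma\to0)\to0}\,\forall f,g^{\sigma\to0}\ \big(\Phi f\ne\Phi g\to f(X\Phi fg)\ne g(X\Phi fg)\big).$$
*Converse extensionality* is the principle $\mathsf{CE}_\sigma:\equiv\exists X\,W_\sigma(X)$. It is the Dialectica interpretation of the axiom of extensionality. In extensional arithmetic $\mathsf{E\text{-}HA}^\omega$, the witness $X$ must itself be an extensional functional.

### Previous results

- Howard [9] showed that no term of $\mathsf T$ witnesses $\mathsf{CE}_0$, and that ZF does not prove $\mathsf{CE}_1$ for the full type structure. Witnesses for all $\mathsf{CE}_n$ do exist in the continuous functionals, where unbounded search is available. See [9] and Kohlenbach's observation in [2, §4.2].
- Van den Berg and Passmann [2] equip functionals with data showing that they reflect apartness. For each consistent typed combinatory algebra (tca) $\mathcal T$, this gives a category $\mathbf{ApAsm}_{\mathcal T}$ of *apartness assemblies*. It models $\mathsf{E\text{-}HA}^\omega$ with choice ($\mathsf{AC}$) and independence of premise ($\mathsf{IP}$). They prove $\mathsf{CE}_0$ in this model, and $\mathsf{CE}_1$ when $\mathcal T$ has a modulus of continuity. They leave the higher types open, as well as $\mathsf{CE}_1$ over Gödel's $\mathsf T$. The obstacle they identify is the extensionality of $X$.
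- Van den Berg [1] eliminates converse extensionality at all finite types without continuity assumptions. He does so for a modified principle, in a hybrid system where the witness is *not required to be extensional*.

### New results

We treat the original principle in the original model. Define
$$\mathrm{Mu}(\mu):\equiv\forall\alpha^1\,\big(\exists i\ \alpha i=0\to\alpha(\mu\alpha)=0\big),\qquad(\mu):\equiv\exists\mu^2\,\mathrm{Mu}(\mu).$$
We also consider a stronger principle, in which the witness takes its values in one fixed sequence:
$$\mathsf{CE}^c_\sigma:\equiv\exists D^{0\to\sigma}\,\exists J\ W_\sigma\big(\lambda\Phi fg.\,D(J\Phi fg)\big).$$

**Theorem A.** For every finite type $\sigma$ there are closed terms $D,J,U$ of $\mathsf T$, with $D:0\to\sigma$, such that $\mathsf{E\text{-}HA}^\omega$ proves
$$W_0(X)\wedge\Phi f\ne\Phi g\ \to\ f\big(D(JX\Phi fg)\big)\ne g\big(D(JX\Phi fg)\big)\ \vee\ \mathrm{Mu}(UX\Phi fg).$$
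Hence, over $\mathsf{E\text{-}HA}^\omega$, the conjunction $\mathsf{CE}_0\wedge\neg(\mu)$ implies every $\mathsf{CE}^c_\sigma$. This conjunction is equivalent to $\mathsf{CE}^c_1$.

In a tca, call $a\in|N\to N|$ *numerical* if it sends numerals to numerals. It then *represents* a function $\mathbb N\to\mathbb N$. A *search operator* is an element $m\in|(N\to N)\to N|$ such that, for each numerical $a$, the value $ma$ is a numeral, and is a zero of the represented function if that function has one.

**Theorem B.** Let $\mathcal T$ be a consistent tca.

1. If $\mathcal T$ has no search operator, then $\mathbf{ApAsm}_{\mathcal T}$ satisfies $\mathsf{CE}^c_\sigma$, and hence $\mathsf{CE}_\sigma$, for every finite type $\sigma$.
2. If $\mathcal T$ has a search operator, then $\mathbf{ApAsm}_{\mathcal T}$ does not satisfy $\mathsf{CE}^c_1$.

Part 1 applies to the closed terms of Gödel's $\mathsf T$, to Kleene's algebras $\mathcal K_1$ and $\mathcal K_2^{\rm rec}$, and to every consistent tca with a modulus of continuity. In particular, every $\mathsf{CE}_\sigma$ has an extensional witness represented by a term of $\mathsf T$. This is compatible with Howard's theorem because that term also receives the apartness data of its arguments.

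**Theorem C** (ZFC). For every $n\ge0$ there is a consistent tca $\mathcal M$ such that
$$\mathbf{ApAsm}_{\mathcal M}\models\mathsf{CE}_m\iff m\le n.$$
In particular, $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}+\mathsf{IP}+\mathsf{CE}_n$ does not prove $\mathsf{CE}_{n+1}$.

Section 4 applies Theorems A and B to the Dialectica interpretation of full extensionality. Corollary 9 shows that, for Baire-measurable algebras, the absence of a search operator is necessary even for plain $\mathsf{CE}_1$.

### Sources of the methods

Theorem A combines two known ideas. One is the finite approximation of functionals used in internal density theorems by Normann [12] and Petrakis [13]. The other is Ishihara's dichotomy for strongly extensional maps [10], in the form for convergent sequences studied by Escardó [4] (see also [3]). The extraction of $\mu$ from a discontinuity goes back to Grilliot [6].

Theorem C combines a Vitali-style argument, generalized Baire category (see [5, 7]), and a logical relation modelled on quasi-Borel spaces [8]. We prove the versions we need. Sections 2–4 are constructive.

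## 2. Proof of Theorem A

We work in $\mathsf{E\text{-}HA}^\omega$. Define the sequences
$$\infty:=\lambda i.\,1,\qquad \hat k:=\lambda i.\,[i\ne k].$$
By induction on $\sigma$, define closed terms $p^\sigma:1\to\sigma\to\sigma$, writing the first argument as a subscript:
$$\begin{aligned}
p^0_\alpha(n)&=\text{the least }i<n\text{ with }\alpha i=0,\text{ or }n\text{ if there is none},\\
p^{\sigma\times\tau}_\alpha(x,y)&=(p^\sigma_\alpha x,\ p^\tau_\alpha y),\\
p^{\sigma\to\tau}_\alpha(h)&=p^\tau_\alpha\circ h\circ p^\sigma_\alpha .
\end{aligned}$$
Thus $p_\alpha$ truncates hereditarily at the first zero of $\alpha$. It can be computed without deciding whether $\alpha$ has a zero.

**Lemma 1.** For every finite type $\sigma$:

(a) $p^\sigma_\infty$ is the identity.

(b) If $k$ is the least zero of $\alpha$, then $p^\sigma_\alpha=p^\sigma_{\hat k}$.

(c) There are closed terms $c^\sigma:0\to0$, $e^\sigma:0\to\sigma\to0$ and $d^\sigma:0\to0\to\sigma$ such that, for all $k$ and $x$,
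$$e^\sigma_kx<c^\sigma_k\qquad\text{and}\qquad d^\sigma_k(e^\sigma_kx)=p^\sigma_{\hat k}x.$$

*Proof.* Parts (a) and (b) hold at type $0$ by definition. They pass to product and function types by extensionality.

For (c) at type $0$, take $c_k=k+1$, $e_kn=\min(n,k)$ and $d_ki=i$. For the induction steps, suppress $k$ and put $a=c^\sigma$ and $b=c^\tau$. Both are positive.

At $\sigma\times\tau$, take
$$c=ab,\qquad e(x,y)=e^\sigma x+a\cdot e^\tau y,\qquad dj=\big(d^\sigma(j\bmod a),\ d^\tau\lfloor j/a\rfloor\big).$$
The required properties follow componentwise.

At $\sigma\to\tau$, take
$$c=b^a,\qquad eh=\sum_{i<a}e^\tau\big(h(d^\sigma i)\big)\,b^i,\qquad dj=\lambda x.\,d^\tau\big(\lfloor j/b^{\,e^\sigma x}\rfloor\bmod b\big).$$
Every coefficient in the sum is less than $b$, so $eh<b^a$. Since $e^\sigma x<a$, we obtain
$$d(eh)x=d^\tau\big(e^\tau(h(d^\sigma(e^\sigma x)))\big)=p^\tau_{\hat k}\big(h(p^\sigma_{\hat k}x)\big).\qquad\square$$

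The next lemma is an explicit form of Ishihara's dichotomy.

**Lemma 2.** Assume $W_0(X)$. Let $P$ of type $2$ take values in $\{0,1\}$. Suppose that $P\infty=1$, and that $P\alpha=P\hat k$ whenever $k$ is the least zero of $\alpha$. Put
$$\beta:=\lambda i.\,1-P(\widehat{i+1}),\qquad
K:=\begin{cases}0&\text{if }P\hat0=1,\\ (XP\beta\infty)+1&\text{otherwise,}\end{cases}$$
$$\nu:=\lambda\alpha.\ X\,P\,(\lambda i.[\alpha i\ne0])\,\infty .$$
Then $P\hat K=1$ or $\mathrm{Mu}(\nu)$.

*Proof.* We distinguish three decidable cases.

*Case 1: $P\hat0=1$.* Then $K=0$, so $P\hat K=1$.

*Case 2: $P\hat0=0$ and $P\beta=0$.* Then $P\beta\ne P\infty$, so $j=XP\beta\infty$ satisfies $\beta j\ne1$. Hence $P(\widehat{j+1})=1$, and $K=j+1$.

*Case 3: $P\hat0=0$ and $P\beta=1$.* We show by induction that $P\hat k=0$ for every $k$. Suppose this holds up to and including $k$. If $P(\widehat{k+1})=1$, then $k$ is the least zero of $\beta$. This gives $P\beta=P\hat k=0$, a contradiction. So $P(\widehat{k+1})=0$.

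Now suppose $\alpha$ has a zero. Then $\alpha'=\lambda i.[\alpha i\ne0]$ has a least zero, so $P\alpha'=0\ne P\infty$. By $W_0(X)$, we have $\alpha'(\nu\alpha)\ne1$, which means $\alpha(\nu\alpha)=0$. Thus $\mathrm{Mu}(\nu)$. $\square$

**Lemma 3.** $\mathsf{CE}_{m+1}$ implies $\mathsf{CE}_m$.

*Proof.* Define $i_m:m\to(m+1)$ and $r_m:(m+1)\to m$ by
$$i_0n=\lambda x.n,\quad r_0h=h0,\quad i_{m+1}h=h\circ r_m,\quad r_{m+1}H=H\circ i_m.$$
By induction, $r_m\circ i_m$ is the identity. If $X$ witnesses $\mathsf{CE}_{m+1}$, it follows that
$$\lambda\Phi fg.\ r_m\big(X\,(\lambda h.\Phi(h\circ i_m))\,(f\circ r_m)\,(g\circ r_m)\big)$$
witnesses $\mathsf{CE}_m$. $\square$

**Proof of Theorem A.** Given $X,\Phi,f,g$, put
$$P:=\lambda\alpha.\ \big[\Phi(f\circ p^\sigma_\alpha)\ne\Phi(g\circ p^\sigma_\alpha)\big],$$
and define $K$ and $\nu$ as in Lemma 2. Let $I$ be the least $i<c^\sigma_K$ with $f(d^\sigma_Ki)\ne g(d^\sigma_Ki)$, or $0$ if there is none. All of these are terms of $\mathsf T$ in the variables $X,\Phi,f,g$. Using a primitive recursive pairing bijection, set
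$$D\langle k,i\rangle:=d^\sigma_ki,\qquad JX\Phi fg:=\langle K,I\rangle,\qquad UX\Phi fg:=\nu .$$

Assume $W_0(X)$ and $\Phi f\ne\Phi g$. By Lemma 1(a,b) and extensionality, $P$ satisfies the hypotheses of Lemma 2. So either $\mathrm{Mu}(\nu)$, and we are done, or
$$\Phi(f\circ p^\sigma_{\hat K})\ne\Phi(g\circ p^\sigma_{\hat K}).\tag{1}$$
Suppose (1) holds. If $f$ and $g$ agreed on $d^\sigma_Ki$ for all $i<c^\sigma_K$, then Lemma 1(c) would give $f\circ p^\sigma_{\hat K}=g\circ p^\sigma_{\hat K}$. By extensionality, this contradicts (1). The search defining $I$ is bounded and its condition is decidable, so it succeeds. Thus $f$ and $g$ differ at $D\langle K,I\rangle$.

This proves the displayed formula of the theorem. Under $\neg(\mu)$ its second disjunct is impossible, so $\mathsf{CE}_0\wedge\neg(\mu)$ implies $\mathsf{CE}^c_\sigma$.

Conversely, let $D',J'$ witness $\mathsf{CE}^c_1$. Lemma 3 gives $\mathsf{CE}_0$. Suppose $(\mu)$ holds, and put $x:=\lambda i.\,D'ii+1$. Using $\mu$ we can define
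$$f:=\lambda y^1.\,[\forall i\ yi=xi].$$
Take $g:=\lambda y.0$ and $\Phi:=\lambda h.\,hx$. Then $\Phi f\ne\Phi g$, so $j=J'\Phi fg$ satisfies $f(D'j)=1$. This gives $D'jj=xj=D'jj+1$, a contradiction. Hence $\neg(\mu)$. $\square$

## 3. Proof of Theorem B

### Background from [2]

A tca has types closed under $\times,\to,+$, including types $N,\top,\bot$. Each type $S$ has a set $|S|$ of elements, and application is total. There are combinators $\mathsf k,\mathsf s$, pairing and projections, injections and case distinction, zero, successor and recursors, satisfying the usual computation equations. There are also elements $\mathsf t\in|\top|$ and $\mathsf{exf}\in|\bot\to S|$. No extensionality laws are required. The tca is *consistent* if the numerals $0$ and $1$ differ. We then identify numerals with natural numbers.

An *apartness type* $B$ consists of inhabited types $B^+,B^-$, an inhabited set $\operatorname{dom}B\subseteq|B^+|$, and a relation $e:a\mathbin\#b$ for $a,b\in\operatorname{dom}B$ and $e\in|B^-|$. We read it as "$e$ is evidence that $a$ and $b$ are apart". It is irreflexive, and its symmetry and cotransitivity are witnessed by elements of $\mathcal T$. Write $a\sim b$ if there is no such evidence.

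A *premorphism* $B\to C$ is a pair $(F,F^-)$ in $\mathcal T$ such that $F$ maps $\operatorname{dom}B$ into $\operatorname{dom}C$ and
$$e:Fa\mathbin\#Fb\quad\Longrightarrow\quad F^-abe:a\mathbin\#b.$$
Premorphisms define the same *morphism* if they induce the same function on $\sim$-classes.

We use the following results of [2, §§2.2, 3, 4.1].

- Apartness types form a well-pointed cartesian closed category with a natural numbers object. That object consists of the numerals, and any element of $|\top|$ is evidence that two distinct numerals are apart.
- The domain of $C^B$ consists of the premorphisms. Evidence for $F\mathbin\#G$ is a pair $(a,e)$ with $a\in\operatorname{dom}B$ and $e:Fa\mathbin\#Ga$.
- The category $\mathbf{ApAsm}_{\mathcal T}$ of assemblies over apartness types is a cartesian closed Heyting category satisfying $\mathsf{AC}$ and $\mathsf{IP}$ at finite types. Its equalisers are computed on underlying sets.
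- Apartness types embed fully into $\mathbf{ApAsm}_{\mathcal T}$, preserving the cartesian closed structure and the natural numbers object. The assembly associated with $B$ has underlying set $\operatorname{dom}B/{\sim}$.

By a *type structure* we mean a family of sets $(A_\sigma)$ with $A_0=\mathbb N$, $A_{\sigma\times\tau}=A_\sigma\times A_\tau$ and $A_{\sigma\to\tau}\subseteq A_\tau^{A_\sigma}$, which contains the constants of $\mathsf T$. Every type structure is a model of $\mathsf{E\text{-}HA}^\omega$.

Let $[\![\sigma]\!]$ be the apartness type interpreting $\sigma$. By the results above, the sets
$$A_\sigma:=\operatorname{dom}[\![\sigma]\!]/{\sim}$$
form a type structure $A=A(\mathcal T)$, once morphisms are identified with the functions they induce.

### Three lemmas

**Lemma 4.** Let $t$ be a closed term of $\mathsf T$. The sentence $\exists x^\rho\,\forall y^\tau\ txy=_00$ holds in $\mathbf{ApAsm}_{\mathcal T}$ if and only if it is true in $A$. In particular, this applies to $\mathsf{CE}_\sigma$ and $\mathsf{CE}^c_\sigma$.

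*Proof.* In $\mathbf{ApAsm}_{\mathcal T}$, each finite type $\rho$ has underlying set $A_\rho$, and terms denote the same functions as in $A$. The formula $\forall y\ txy=0$ defines the equaliser of $t$ and $\lambda xy.0$. Its underlying set is therefore the set of witnesses in $A$. Every element of an assembly is a global point, so the existential sentence holds exactly when this set is inhabited.

Both principles can be put in the stated form, using products and decidability of equality at type $0$. $\square$

The next lemma is the $\mathsf{CE}_0$ theorem of [2]. We include a short proof.

**Lemma 5.** $A\models\mathsf{CE}_0$.

*Proof.* Let $Z=[\![2\times1\times1]\!]$. The term
$$h(\Phi,f,g):=\lambda i.\,[\Phi f\ne\Phi g\wedge fi\ne gi]$$
defines a morphism $Z\to[\![1]\!]$. Let $(h,h^-)$ be a premorphism representing it.

For $z=(\Phi,f,g)\in\operatorname{dom}Z$, compute $x(z)$ in $\mathcal T$ as follows. If $\Phi f=\Phi g$, return $0$. In this case $hz$ is identically zero. Otherwise, the first component of $\Phi^-fg\,\mathsf t$ is a number at which $f$ and $g$ differ. Return the least such number, found by bounded search. In this case $x(z)$ is the least $i$ with $hzi=1$.

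If $x(z)\ne x(z')$, then $hz$ and $hz'$ differ at $x(z)$ or at $x(z')$. Testing both points produces evidence for $hz\mathbin\#hz'$, which $h^-$ converts to evidence for $z\mathbin\#z'$. Thus $x$ extends to a premorphism $Z\to[\![0]\!]$. Its curried form witnesses $\mathsf{CE}_0$. $\square$

**Lemma 6.** $A\models(\mu)$ if and only if $\mathcal T$ has a search operator.

*Proof.* Every numerical $a$ gives a premorphism
$$\tilde a:=(a,\lambda xye.\mathsf t)\in\operatorname{dom}[\![1]\!].$$
So if $(F,F^-)$ represents a witness of $(\mu)$, then $\lambda a.F\tilde a$ is a search operator.

Conversely, let $m$ be a search operator. Given a premorphism $(a,a^-)\in\operatorname{dom}[\![1]\!]$, bounded search up to $ma$ computes the least zero of $a$, with value $0$ if there is none. If the results for $a$ and $b$ differ, then $a$ and $b$ represent different functions. The pair $\big(m(\lambda i.[ai=bi]),\mathsf t\big)$ is then evidence that they are apart. So the least-zero functional belongs to $A_2$. $\square$

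**Proof of Theorem B.** If $\mathcal T$ has no search operator, then $A\models\mathsf{CE}_0\wedge\neg(\mu)$ by Lemmas 5 and 6. Theorem A gives $A\models\mathsf{CE}^c_\sigma$ for every $\sigma$. If $\mathcal T$ has a search operator, then $A\models(\mu)$, so Theorem A refutes $\mathsf{CE}^c_1$ in $A$. Lemma 4 transfers both conclusions to $\mathbf{ApAsm}_{\mathcal T}$. $\square$

**The examples.** Applying a search operator to Kleene's $T$-predicate yields an element representing the characteristic function of the halting problem. The term model of $\mathsf T$, $\mathcal K_1$ and $\mathcal K_2^{\rm rec}$ represent only computable functions, so they have no search operator.

A modulus of continuity also excludes a search operator $m$. It would give $m\hat k=m\infty$ for all large $k$, whereas $m\hat k=k$ for every $k$.

## 4. The Dialectica interpretation of full extensionality

Since our witnesses are extensional, they can be substituted into one another and into arbitrary terms. This allows us to interpret whole proofs.

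We formulate the systems as in [11], with equality at higher types defined extensionally. Here $\mathsf M^\omega$ is Markov's principle at all types, $\mathsf{IP}_\forall$ is independence of premise for universal premises, and $\mathsf{QF\text{-}AC}$ is quantifier-free choice at all types.

**Corollary 7.** Let $\mathcal T$ be a consistent tca with no search operator, and let $A=A(\mathcal T)$.

1. If $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}+\mathsf M^\omega+\mathsf{IP}_\forall$ proves a sentence $\varphi$, then the Dialectica interpretation of $\varphi$ is true in $A$.
2. If $\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}$ proves a sentence $\forall x^\rho\exists y^\tau\varphi_0(x,y)$ with $\varphi_0$ quantifier-free, then $A\models\exists Y\forall x\,\varphi_0(x,Yx)$.

When $\mathcal T$ is the term model, the witnesses are represented by closed terms of $\mathsf T$ acting on functionals with apartness data.

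*Proof.* An extensionality axiom has the form $\bigwedge_i x_i=y_i\to z\vec x=_0z\vec y$. Its Dialectica interpretation is $\exists\vec Z\,\theta(\vec Z)$ with $\theta$ universal. It asks for arguments at which some $x_i$ and $y_i$ differ, whenever $z\vec x\ne z\vec y$.

This sentence is true in $A$. Replace the $x_i$ by the $y_i$ one at a time, and find the first step at which the value changes. Uncurry that argument and apply the appropriate $\mathsf{CE}_\sigma$. If the argument has type $0$, no witness is needed.

Now add constants $\vec Z$ and the axioms $\theta(\vec Z)$ to the weakly extensional systems. These axioms imply the extensionality axioms, so the given proofs go through in the extended systems. The soundness theorems for the Dialectica interpretation and its combination with negative translation [11, Chapters 8 and 10] remain valid with additional constants and universal axioms. They give witnessing terms in the new constants, verified in weakly extensional Heyting arithmetic together with these axioms. The structure $A$, expanded by the witnesses above, is a model of that theory. $\square$

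## 5. Sharpness

We now work in ZFC. Let $(S_\sigma)$ be the full set-theoretic type structure. Fix $n$, put $\kappa=|S_n|$, and assume for the moment that
$$\kappa\text{ is regular and }\kappa^{<\kappa}=\kappa.\tag{2}$$
This holds outright for $n=0$, and for all $n$ under GCH. We remove the assumption at the end.

### 5.1 A Vitali obstruction

Let $\Omega=\{0,1\}^{S_n}\subseteq S_{n+1}$. Give it the topology with basic open sets
$$O_s=\{z\in\Omega:s\subseteq z\},$$
where $s$ is a partial binary function with domain of size less than $\kappa$. A set is *meagre* if it is a union of at most $\kappa$ nowhere dense sets.

Let $\mathcal B$ be the family of sets that differ from an open set by a meagre set. It is closed under complements, and under unions and intersections of at most $\kappa$ sets. Call a function on $\Omega$ *measurable* if all its fibres belong to $\mathcal B$.

Let $G\subseteq\Omega$ consist of the functions with support of size less than $\kappa$. It is a group under pointwise addition $\oplus$ modulo $2$, and $|G|=\kappa$ by (2). We need three standard facts.

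**(F1)** *No $O_s$ is meagre.* Given $\kappa$ nowhere dense sets, extend $s$ in $\kappa$ steps, avoiding one set at each successor step. At limit stages below $\kappa$ take unions, which have size less than $\kappa$ by regularity. A total extension of the resulting chain avoids all the given sets.

**(F2)** *Every coset $v\oplus G$ is meagre.* It has $\kappa$ points, and singletons are nowhere dense.

**(F3)** *A $G$-invariant set $Y\in\mathcal B$ is meagre or comeagre.* Otherwise $Y$ is comeagre in some $O_s$ and its complement is comeagre in some $O_t$. Extend $s$ and $t$ to have the same domain. Translation by a suitable element of $G$ is then a homeomorphism carrying $O_s$ onto $O_t$ and preserving $Y$. So both $Y$ and its complement are comeagre in $O_t$, contradicting (F1).

**Lemma 8.** Let $A$ be a type structure such that:

(a) $A_j=S_j$ for $j\le n+1$;

(b) $A_{n+2}$ contains the quantifier $h\mapsto[\exists x^n\ hx\ne0]$;

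(c) some $b\in A_{n\to(n+1)}$ has range $G$;

(d) the restriction to $\Omega$ of every element of $A_{n+2}$ is measurable.

Then $\mathsf{CE}_{n+1}$ is false in $A$.

*Proof.* Suppose $X$ witnesses $\mathsf{CE}_{n+1}$ in $A$. For $z$ of type $n+1$ and $y$ of type $n$, define
$$\begin{aligned}
z_y&:=\lambda x^n.\,(zx+byx)\bmod2,\\
f_z&:=\lambda u^{n+1}.\,[\exists y^n\,\forall x^n\ ux=z_yx],\\
\Phi_z&:=\lambda h^{n+2}.\,[\exists y^n\ h(z_y)\ne0],\\
Vz&:=X\,\Phi_z\,f_z\,(\lambda u.0).
\end{aligned}$$
By (b) and (c), these are terms of $\mathsf T$ with parameters in $A$. Hence $V\in A_{(n+1)\to(n+1)}$.

For $z\in\Omega$, the elements $z_y$ enumerate $z\oplus G$, and $f_z$ is the characteristic function of this coset. We have $\Phi_zf_z=1$ and $\Phi_z(\lambda u.0)=0$. Therefore $f_z(Vz)\ne0$, that is,
$$Vz\in z\oplus G.\tag{3}$$
The functions $f_z$ and $\Phi_z$ depend only on the coset. Since $X$ is extensional, so does $Vz$.

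For each $x\in S_n$, the set $\{z\in\Omega:Vzx=1\}$ is thus $G$-invariant. It belongs to $\mathcal B$ by (d). By (F3), there is $v(x)\in\{0,1\}$ such that $Vzx=v(x)$ for comeagrely many $z$.

Intersecting over the $\kappa$ values of $x$, we find that $\{z\in\Omega:Vz=v\}$ is comeagre. By (3) this set is contained in $v\oplus G$, so it is also meagre by (F2). This contradicts (F1). $\square$

A functional $H:\mathbb N^{\mathbb N}\to\mathbb N$ is *tracked* in a tca if some element $h$ satisfies $ha=H(\alpha)$ whenever $a$ represents $\alpha$. Call a tca *Baire-measurable* if it represents every function $\mathbb N\to\mathbb N$ and every tracked functional is Baire-measurable on Cantor space.

**Corollary 9.** For a consistent Baire-measurable tca $\mathcal T$, the following are equivalent:

1. $\mathcal T$ has no search operator.
2. $\mathbf{ApAsm}_{\mathcal T}\models\mathsf{CE}_\sigma$ for every $\sigma$.
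3. $\mathbf{ApAsm}_{\mathcal T}\models\mathsf{CE}_1$.

*Proof.* By Theorem B, it remains to refute $\mathsf{CE}_1$ when $\mathcal T$ has a search operator. We apply Lemma 8 to $A(\mathcal T)$ with $n=0$.

The map $a\mapsto\tilde a$ from Lemma 6 shows that $A_1=S_1$ and that every element of $A_2$ is tracked. This gives (a) and (d). Lemma 6 gives $\mu$, and hence (b). An enumeration of $G$ is coded by a single element of $S_1$, which gives (c). Now apply Lemma 4. $\square$

### 5.2 The algebra $\mathcal M$

We construct an algebra that has choice functionals up to type $n$, but only measurable functionals at type $n+2$.

Define sets $R_\sigma$ of functions $\Omega\to S_\sigma$ by induction:

- $R_0$ consists of the measurable functions.
- $R_{\sigma\times\tau}$ consists of the functions whose components lie in $R_\sigma$ and $R_\tau$.
- $F\in R_{\sigma\to\tau}$ if $F\cdot a\in R_\tau$ for every $a\in R_\sigma$, where $(F\cdot a)(z):=F(z)(a(z))$.

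Let $M_\sigma$ be the set of $x\in S_\sigma$ for which the constant function with value $x$ lies in $R_\sigma$. These sets are closed under application.

**Lemma 10.** The sets $M_\sigma$ contain all constants of $\mathsf T$.

*Proof.* For $\mathsf k$, $\mathsf s$, pairing, projections, zero and successor, this follows directly from their defining equations.

For the recursor we use a gluing property: if $u\in R_0$ and $a_i\in R_\sigma$ for all $i\in\mathbb N$, then $z\mapsto a_{u(z)}(z)$ lies in $R_\sigma$. At type $0$, its fibre over $j$ is
$$\bigcup_i\big(\{u=i\}\cap\{a_i=j\}\big)\in\mathcal B.$$
The property passes to products componentwise. It passes to $\sigma\to\tau$ by applying the whole family to an arbitrary member of $R_\sigma$.

Now let $a\in R_\sigma$, $F\in R_{0\to\sigma\to\sigma}$ and $u\in R_0$. Put $a_0=a$ and $a_{i+1}=F\cdot i\cdot a_i$, regarding $i$ as a constant function. Every $a_i$ lies in $R_\sigma$. Applying the recursor pointwise to $a,F,u$ gives $z\mapsto a_{u(z)}(z)$, which lies in $R_\sigma$ by gluing. $\square$

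Thus every term of $\mathsf T$ with parameters in the sets $M_\sigma$ denotes an element of these sets. They form a consistent tca $\mathcal M$, with $N=\top=\bot=0$ and $\sigma+\tau:=0\times(\sigma\times\tau)$. The injections use a tag and a default value, and case distinction tests the tag.

For $j\le n$, fix a well-ordering of $S_j$. For $h\in S_{j+1}$, let $\varepsilon_j(h)$ be the least $x$ with $hx\ne0$, or the least element of $S_j$ if there is none.

**Lemma 11.**

(a) $M_j=S_j$ for $j\le n+1$.

(b) $\varepsilon_j\in M_{(j+1)\to j}$ for $j\le n$.

(c) Every function $S_n\to S_{n+1}$ belongs to $M_{n\to(n+1)}$.

(d) Every element of $M_{n+2}$ is measurable on $\Omega$.

*Proof.* We first prove the following for all $j\le n$:

- $(*_j)$: $R_j$ consists exactly of the measurable functions $\Omega\to S_j$.
- $(**_j)$: $F\in R_{j+1}$ if and only if $z\mapsto F(z)(x)$ is measurable for every $x\in S_j$.

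Statement $(*_0)$ is the definition. Assume $(*_j)$. Constant functions lie in $R_j$, which gives the forward direction of $(**_j)$. For the converse, let $a\in R_j$. Then
$$\{F\cdot a=i\}=\bigcup_{x\in S_j}\big(\{a=x\}\cap\{z:F(z)(x)=i\}\big),$$
and this set lies in $\mathcal B$ because $|S_j|\le\kappa$.

If $j+1\le n$, then $|S_{j+1}|\le\kappa$ as well. So $(*_{j+1})$ follows from $(**_j)$ and the identities
$$\{F=h\}=\bigcap_{x\in S_j}\{z:F(z)(x)=hx\},\qquad
\{z:F(z)(x)=i\}=\bigcup_{h:\,hx=i}\{F=h\}.$$

Part (a) now follows because constant functions are measurable.

For (b), let $F\in R_{j+1}$. Each fibre of $\varepsilon_j\circ F$ is obtained from the sets $\{z:F(z)(x)=0\}$ by complements and by unions and intersections of at most $\kappa$ sets. Hence $\varepsilon_j\circ F\in R_j$ by $(*_j)$.

For (c), let $b:S_n\to S_{n+1}$, $a\in R_n$ and $x\in S_n$. Each fibre of $z\mapsto b(a(z))(x)$ is a union of at most $\kappa$ fibres of $a$. Hence $b\circ a\in R_{n+1}$ by $(**_n)$.

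For (d), the inclusion $\Omega\to S_{n+1}$ lies in $R_{n+1}$ by $(**_n)$. Applying an element of $M_{n+2}$ to it gives a member of $R_0$. $\square$

We next check that passing to apartness types leaves these levels unchanged.

**Lemma 12.** Let $A=A(\mathcal M)$. For all $i,j\le n+1$, we have $A_j=S_j$ and $A_{i\to j}=M_{i\to j}$.

*Proof.* By induction on $j\le n+1$, we show that $A_j=S_j$ and construct elements $\mathrm{val}_j,\mathrm{rep}_j,w_j$ of $\mathcal M$ such that, for $a,b\in\operatorname{dom}[\![j]\!]$ and $x\in S_j$:

- $\mathrm{val}_j\,a$ is the element of $S_j$ represented by $a$;
- $\mathrm{rep}_j\,x$ lies in $\operatorname{dom}[\![j]\!]$ and represents $x$;
- if $\mathrm{val}_j\,a\ne\mathrm{val}_j\,b$, then $w_jab:a\mathbin\#b$.

For $j=0$, take identities and $w_0=\lambda ab.\mathsf t$. For $j\le n$, put
$$\begin{aligned}
\mathrm{rep}_{j+1}\,h&:=(h\circ\mathrm{val}_j,\ \lambda abe.\,w_jab),\\
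\mathrm{val}_{j+1}\,F&:=(\mathsf{fst}\,F)\circ\mathrm{rep}_j,\\
w_{j+1}FF'&:=\Big(\mathrm{rep}_j\big(\varepsilon_j(\lambda x.[\mathrm{val}_{j+1}Fx\ne\mathrm{val}_{j+1}F'x])\big),\ \mathsf t\Big).
\end{aligned}$$
These belong to $\mathcal M$ by Lemmas 10 and 11(b). Every $h\in S_{j+1}$ lies in $M_{j+1}$, and $\mathrm{rep}_{j+1}h$ is a premorphism inducing $h$. Thus $A_{j+1}=S_{j+1}$. The three properties follow from the induction hypothesis and the description of exponentials in Section 3.

Finally, if $H\in M_{i\to j}$, then
$$(\mathrm{rep}_j\circ H\circ\mathrm{val}_i,\ \lambda abe.\,w_iab)$$
is a premorphism inducing $H$. Conversely, a premorphism $(F,F^-):[\![i]\!]\to[\![j]\!]$ induces the function $\mathrm{val}_j\circ F\circ\mathrm{rep}_i$, which lies in $M_{i\to j}$. $\square$

### 5.3 Proof of Theorem C

First assume (2), and let $A=A(\mathcal M)$. For $m\le n$, Lemmas 11 and 12 show that $A$ contains $\varepsilon_m$. Hence
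$$\lambda\Phi fg.\ \varepsilon_m(\lambda x.[fx\ne gx])$$
witnesses $\mathsf{CE}_m$ in $A$.

The same lemmas give all four hypotheses of Lemma 8. In particular, the required quantifier is $\lambda h.[h(\varepsilon_nh)\ne0]$, and $A_{n+2}=M_{n+2}$. So $\mathsf{CE}_{n+1}$ is false in $A$. By Lemma 3, $\mathsf{CE}_m$ is false for every $m>n$.

To remove assumption (2), carry out the construction inside Gödel's constructible universe $L$, which satisfies ZFC and GCH. The resulting $\mathcal M$ is also a consistent tca in the ambient universe. Written out on representatives, the statement $A(\mathcal M)\models\mathsf{CE}_m$ quantifies only over the sets $M_\sigma$ of this fixed structure. It is therefore absolute between $L$ and the ambient universe.

Lemma 4 now gives $\mathbf{ApAsm}_{\mathcal M}\models\mathsf{CE}_m$ if and only if $m\le n$. Since this category models $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}+\mathsf{IP}$, the unprovability statement follows. $\square$

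By Lemmas 3–5, the set $\{m:\mathbf{ApAsm}_{\mathcal T}\models\mathsf{CE}_m\}$ is always a nonempty initial segment of $\mathbb N$. Theorems B and C show that every such segment occurs, and that it is all of $\mathbb N$ whenever $\mathcal T$ has no search operator.
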